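\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{step}{Step}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\uS}{\mathcal{S}}
\newcommand{\n}{\left\Vert\cdot\right\Vert}
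\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}
\renewcommand\qedsymbol{$\blacksquare$}

\begin{document}
\title[Smooth and polyhedral norms via slices of the dual ball]{Smooth and polyhedral norms via\\ slices of the dual ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ be a Banach space of arbitrary density whose norm locally depends on finitely many coordinates (is LFC). We prove that this norm is a limit of $C^\infty$-smooth LFC norms, and also a limit of polyhedral LFC norms. This removes the separability assumption from theorems of H\'ajek and Fonf. It follows that a Banach space has a locally finite tiling by bounded convex bodies exactly when it has an equivalent $C^\infty$-smooth LFC norm. We also show that these conditions characterise isomorphic polyhedrality among spaces with a strong Marku\v{s}evi\v{c} basis, in particular among WLD spaces.
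\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Outside super-reflexive spaces, the main source of norms of higher smoothness is local dependence on finitely many coordinates, abbreviated LFC. The prototype is Kuiper's $C^\infty$-smooth norm on $c_0$, \cite{BF}. The notion itself was isolated by Pechanec, Whitfield, and Zizler \cite{PWZ}, and it is a strong requirement: a Banach space with an LFC norm is $c_0$-saturated and Asplund, \cite{FZ, PWZ}. Accounts of the subject and of its open questions can be found in \cite{GMZ, HJ, HZ}.

An LFC norm is locally a convex function of finitely many variables. One therefore expects that it can be made smooth, or piecewise linear, by a small perturbation. For separable spaces this has been known since the 1990s. Fonf \cite{F three} proved that a separable Banach space has an LFC norm if and only if it has a polyhedral one, and that both conditions amount to the existence of a locally finite tiling by bounded convex bodies. H\'ajek \cite{H} proved that they also amount to the existence of a $C^\infty$-smooth LFC norm. The approximation of arbitrary norms in such spaces was then obtained in \cite{DFH}.

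The separable arguments rest on the Lindel\"of property. The norm-attaining functionals of the dual sphere are covered by a sequence of compact sets, and the $n$-th set is replaced by a finite net, dilated by a factor that tends to $1$. No such choice of factors is available for uncountably many sets, and the following problem was left open.

\begin{problem}\label{Problem}
Let $\X$ be a non-separable Banach space with an LFC norm. Does $\X$ have an equivalent $C^\infty$-smooth norm? Does it have an equivalent polyhedral norm?
\end{problem}

We answer both questions in the positive, with no further assumption on $\X$. Property $(*)$ below is a standard strong form of polyhedrality, recalled in Section \ref{Sec: prelim}.

\begin{mainth}\label{Th A}
For a Banach space $\X$ the following are equivalent:
\begin{enumerate}
\item\label{A: LFC} $\X$ admits an LFC norm,
\item\label{A: poly} $\X$ admits a polyhedral and LFC norm with property $(*)$,
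\item\label{A: smooth} $\X$ admits a $C^\infty$-smooth and LFC norm,
\item\label{A: tiling} $\X$ admits a locally finite tiling by bounded convex bodies.
\end{enumerate}
Moreover, every LFC norm on $\X$ can be approximated by norms as in \eqref{A: poly} and by norms as in \eqref{A: smooth}.
\end{mainth}

The substance of the theorem is its last assertion. Given that assertion, the equivalence with \eqref{A: tiling} follows by standard arguments. It identifies, in every density, the spaces with locally finite tilings, whose study goes back to Corson \cite{C} and Klee \cite{K}.\smallskip

Let us compare Theorem \ref{Th A} with earlier non-separable results. Haydon \cite{Hay smooth, Hay trees} obtained $C^\infty$-smooth norms from Talagrand operators, H\'ajek and Haydon \cite{HH} treated $C(K)$ spaces for $\sigma$-discrete $K$, and the polyhedral counterparts of these results are in \cite{FPST1}. The closest general criterion is due to Fonf, Pallares, Smith, and Troyanski \cite{FPST2} and to Bible \cite{B}; see also \cite{BS, ST}. It produces polyhedral and $C^\infty$-smooth norms from a boundary which is both $w^*$-$\sigma$-compact and a countable union of sets that are $w^*$-locally relatively norm compact. All these results start from some global structure on the space or on its dual, whereas the hypothesis of Theorem \ref{Th A} is purely local.

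Our method comes from a paper of Dantas, H\'ajek, and Russo \cite{DHR}, who construct polyhedral and $C^\infty$-smooth LFC norms on the incomplete linear span of a fundamental biorthogonal system. They remove slices from the ball, by induction on the dimension of the coordinate subspaces. Their key observation is that two such subspaces meet in a smaller one, which has been dealt with before, so that the new slices do not interfere with each other. We transfer this idea to the dual ball, with its exposed faces in place of the coordinate subspaces. Neither a biorthogonal system nor a locally uniformly rotund norm is available there, and much of the work goes into replacing them.\smallskip

Theorem \ref{Th A} also bears on the converse passage, from polyhedral norms to smooth ones. A polyhedral norm need not be LFC, but it is now enough to approximate it by some LFC norm. We do so under a mild structural assumption.

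\begin{mainth}\label{Th B}
Let $\X$ be a Banach space with a strong M-basis. Then every polyhedral norm on $\X$ can be approximated by $C^\infty$-smooth LFC norms. In particular, $\X$ admits a polyhedral norm if and only if it satisfies the conditions of Theorem \ref{Th A}.
\end{mainth}

By \cite{Kal}, this applies to every space with a projectional skeleton, hence to all Plichko spaces and all WLD spaces. We do not know whether every polyhedral Banach space admits an LFC norm.\smallskip

Section \ref{Sec: prelim} fixes the notation and collects some elementary tools. The approximation statement in Theorem \ref{Th A} is proved in Section \ref{Sec: main}. Tilings are treated in Section \ref{Sec: tilings} and Theorem \ref{Th B} in Section \ref{Sec: M-bases}.

\section{Preliminaries}\label{Sec: prelim}
Throughout, $\X\neq\{0\}$ is a real Banach space and all norms on $\X$ are equivalent to the given one. We write $\B_\X$ and $\uS_\X$ for the closed unit ball and the unit sphere, and $B(y,r)$ for the open ball with centre $y$ and radius $r$. The closed unit ball of $\X^*$ is denoted by $\B^*$. It carries the \emph{norm} topology, unless the $w^*$-topology is mentioned. For $G\subseteq\X^*$, $G_\perp$ is the annihilator of $G$ in $\X$. A norm $\n$ can be \emph{approximated} by norms of a given class if, for each $\e>0$, the class contains a norm $p$ with $(1-\e)\n\leq p\leq(1+\e)\n$.

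A function $f$ on an open subset of $\X$ is \emph{LFC} if every point of its domain has a neighbourhood $U$ for which there is a finite-dimensional subspace $G$ of $\X^*$ such that
\begin{equation}\label{eq: LFC}
f(y)=f(z)\qquad\text{whenever } y,z\in U \text{ and } y-z\in G_\perp.
\end{equation}
A norm is LFC (resp.\ $C^\infty$-smooth) if it is so on $\X\setminus\{0\}$. It is \emph{polyhedral} if the unit ball of each finite-dimensional subspace is a polytope.

A norm $p$ has \emph{property $(*)$} if $p=\sup_{\psi\in\Psi}\psi$ for a set $\Psi\subseteq\X^*$ with the following feature: whenever $p(x)=1$, there is $\eta>0$ such that $\langle\psi,x\rangle>1-\eta$ for only finitely many $\psi\in\Psi$. In this case every non-zero point has a neighbourhood on which $p$ is the maximum of finitely many members of $\Psi$, while all the others are strictly smaller than $p$. Hence $p$ is LFC and, by compactness of finite-dimensional spheres, polyhedral.

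\subsection{Faces of the dual ball}
In this subsection the norm of $\X$ is LFC. For $x\neq0$ and $U\subseteq\X\setminus\{0\}$ put
\[
J(x)\coloneqq\{\mu\in\B^*\colon\langle\mu,x\rangle=\|x\|\},\qquad J(U)\coloneqq\bigcup_{x\in U}J(x),\qquad \A\coloneqq J(\uS_\X).
\]
Thus $\A$ is the set of norm-attaining functionals of norm one. We call an open ball $U\subseteq\X\setminus\{0\}$ \emph{regular} if the norm satisfies \eqref{eq: LFC} on $U$ for some finite-dimensional $G$. We fix one such subspace and denote it by $G_U$. Every non-zero point is the centre of a regular ball, and an open ball contained in a regular ball is regular.

\begin{fact}\label{Fact: regular}
Let $U$ be a regular ball.
\begin{enumerate}
\item\label{reg: G} $J(U)\subseteq G_U$.
\item\label{reg: sep} There is a closed separable subspace $\X_U$ of $\X$ such that, if $\mu\in J(U)$ and $\nu\in\B^*$ agree on $\X_U$, then $\mu=\nu$.
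\end{enumerate}
\end{fact}
\begin{proof}
Write $G=G_U$ and let $x\in U$, $\mu\in J(x)$. For small $h\in G_\perp$ we have $\langle\mu,x\pm h\rangle\leq\|x\pm h\|=\langle\mu,x\rangle$. So $\mu$ vanishes on $G_\perp$, which gives \eqref{reg: G}.

Let $Q\colon\X\to\X/G_\perp$ be the quotient map. Choose a countable set $C\subseteq U$ with $Q(C)$ dense in $Q(U)$, and let $\X_U$ be its closed span. In finite dimensions, a dense convex subset of an open convex set is the whole set. Hence $Q(\conv C)=Q(U)$, and in particular $\X=\X_U+G_\perp$. For $x$ and $\mu$ as above, take $x'\in\conv C$ with $Qx'=Qx$. If $\nu\in\B^*$ agrees with $\mu$ on $\X_U$, then
\[
\langle\nu,x'\rangle=\langle\mu,x'\rangle=\langle\mu,x\rangle=\|x\|=\|x'\|.
\]
So $\nu\in G$ by \eqref{reg: G}, and $\mu-\nu$ vanishes on $\X_U+G_\perp=\X$.
\end{proof}

In particular, each $J(x)$ is a finite-dimensional compact convex set. The slices of $\B^*$ determined by $x$ shrink to it in norm:

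\begin{fact}\label{Fact: shrink}
Let $x\in\uS_\X$ and let $(\nu_n)\subseteq\B^*$ satisfy $\langle\nu_n,x\rangle\to1$. Then $(\nu_n)$ has a norm convergent subsequence.
\end{fact}
\begin{proof}
Let $U=B(x,r)$ be regular and $G=G_U$. If $h\in G_\perp$ and $\|h\|<r$, then $\langle\nu_n,x+h\rangle\leq\|x+h\|=1$. Therefore
\[
\dist(\nu_n,G)=\big\|\nu_n|_{G_\perp}\big\|\leq\frac{1-\langle\nu_n,x\rangle}{r}\to0,
\]
and $G$ is finite-dimensional.
\end{proof}

For $\mu\in\A$ we set
\[
F_\mu\coloneqq\{x\in\B_\X\colon\langle\mu,x\rangle=1\},\qquad D_\mu\coloneqq\bigcap_{x\in F_\mu}J(x).
\]
Then $\mu\in D_\mu\subseteq\A$. Our induction will run over the affine dimension of $D_\mu$.

\begin{fact}\label{Fact: faces}
Let $\mu\in\A$. Then $D_\mu=J(x_\mu)$ for some $x_\mu\in F_\mu$. If $\nu\in D_\mu$, then either $D_\nu=D_\mu$, or $\dim D_\nu<\dim D_\mu$.
\end{fact}
\begin{proof}
A finite-dimensional convex set is either contained in a given affine hyperplane, or meets it in a set of smaller dimension. Choose $x_\mu\in F_\mu$ with $\dim J(x_\mu)$ minimal. For $x\in F_\mu$ we have $\frac{x+x_\mu}2\in F_\mu$ and
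\[
J\left(\tfrac{x+x_\mu}{2}\right)=J(x_\mu)\cap\{\langle\cdot,x\rangle=1\}.
\]
By minimality $J(x_\mu)\subseteq J(x)$, so $D_\mu=J(x_\mu)$. If $\nu\in D_\mu$, then $F_\mu\subseteq F_\nu$, so $D_\nu\subseteq D_\mu$. Thus $D_\nu=D_\mu\cap\{\langle\cdot,x_\nu\rangle=1\}$, and the second assertion follows.
\end{proof}

\subsection{Sparse families and convex functions}
An indexed family of subsets of $\B^*$ is \emph{sparse} if it is locally finite and, for some $N\in\N$, every point belongs to at most $N$ of its members. Members are always counted by their indices. The family is \emph{$\sigma$-sparse} if it is a countable union of sparse subfamilies. A finite union of sparse families is sparse. A $\sigma$-sparse family remains so if each member is replaced by countably many of its subsets.

We call a convex function $q\colon\B^*\to\R$ \emph{admissible} if there is a bounded map $q'\colon\B^*\to\X$ such that
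\begin{equation}\label{eq: derivative}
\lim_{t\to0^+}\frac{q(\mu+t(\nu-\mu))-q(\mu)}{t}=\langle\nu-\mu,q'(\mu)\rangle\qquad(\mu,\nu\in\B^*).
\end{equation}
It is essential that $q'$ takes its values in $\X$, rather than in $\X^{**}$. By convexity,
\begin{equation}\label{eq: tangent}
q(\nu)\geq q(\mu)+\langle\nu-\mu,q'(\mu)\rangle\qquad(\mu,\nu\in\B^*).
\end{equation}
So $q$ is $w^*$-lower semi-continuous, being the supremum of its tangent functions, and it is Lipschitz with constant $\sup\|q'\|$. We put $[q]\coloneqq\sup|q|+\sup\|q'\|$.

The functions $\langle\cdot,x\rangle+c$, with $x\in\X$ and $c\in\R$, are admissible, and we call them \emph{$w^*$-affine}. If $q_n$ are admissible and $\lambda_n>0$ satisfy $\sum\lambda_n[q_n]<\infty$, then $\sum\lambda_nq_n$ is admissible, by dominated convergence and the completeness of $\X$. If such a sum is affine on a segment, then so is each $q_n$.

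Our substitute for the removal of a slice is to bend $q$ upwards on a set of the form $\{a>q\}$. For this we fix the function
\[
\varrho(t)\coloneqq\sqrt{1+\max\{t,0\}^2}-1.
\]
It is convex and $C^1$-smooth, with $0\leq\varrho'\leq1$. It vanishes on $(-\infty,0]$ and is strictly increasing on $[0,\infty)$.

\begin{lemma}\label{Lemma: bend}
Let $q$ and $a_\gamma$ \textup{(}$\gamma\in\Gamma$\textup{)} be admissible and let $N\in\N$. Assume that $[a_\gamma]\leq N$ for all $\gamma$, that the sets $\{a_\gamma>q\}$ form a locally finite family, and that every point lies in at most $N$ of them. For $E\subseteq\Gamma$ define
\[
T_Eq\coloneqq q+\frac1{N+1}\sum_{\gamma\in E}\varrho(a_\gamma-q).
\]
\begin{enumerate}
\item\label{bend: adm} Every $T_Eq$ is admissible.
\item\label{bend: strict} Let $\mu\neq\nu$. If, for some $\gamma$, $a_\gamma(\mu)>q(\mu)$ and $a_\gamma$ is strictly convex on $[\mu,\nu]$, then $T_\Gamma q$ is not affine on $[\mu,\nu]$.
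\end{enumerate}
\end{lemma}
\begin{proof}
The function $m(s,t)\coloneqq s+\varrho(t-s)$ is convex and non-decreasing in each variable, so $m_\gamma\coloneqq m(q,a_\gamma)$ is convex. At each point at most $N$ of the non-negative terms $\varrho(a_\gamma-q)$ are non-zero. Hence
\[
R_E\coloneqq q+\frac1N\sum_{\gamma\in E}\varrho(a_\gamma-q)=\sup_{E'\subseteq E,\ |E'|\leq N}\ \frac1N\Big((N-|E'|)\,q+\sum_{\gamma\in E'}m_\gamma\Big)
\]
is convex, and so is $T_Eq=(q+NR_E)/(N+1)$. By local finiteness, \eqref{eq: derivative} holds for $T_Eq$ with the bounded $\X$-valued map
\[
q'+\frac1{N+1}\sum_{\gamma\in E}\varrho'(a_\gamma-q)\,(a_\gamma'-q').
\]
This proves \eqref{bend: adm}.

Since $(N+1)T_\Gamma q=m_\gamma+NR_{\Gamma\setminus\{\gamma\}}$, for \eqref{bend: strict} it suffices to show that $m_\gamma$ is not affine on $[\mu,\nu]$. After shortening the segment, we may assume that $a_\gamma>q$ on it. Let $\omega$ be its midpoint and let $\bar q$, $\bar a$ be the averages of $q$, $a_\gamma$ over its endpoints. Then $q(\omega)<a_\gamma(\omega)<\bar a$, whence
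\[
m_\gamma(\omega)<m(q(\omega),\bar a)\leq m(\bar q,\bar a)\leq\tfrac12\big(m_\gamma(\mu)+m_\gamma(\nu)\big).\qedhere
\]
\end{proof}

If the sets $\{a_\gamma>q\}$ are merely $\sigma$-sparse, then $\Gamma$ splits into countably many parts, each of which satisfies the assumptions of the lemma for some $N$.

\subsection{Minkowski functionals}
We pass from convex functions to norms by the following consequence of the Implicit Function theorem; see \cite[Lemma 5.23]{HJ} and \cite[Lemma 2.5]{DHR}.

\begin{lemma}\label{Lemma: implicit}
Let $f$ be an even, continuous, convex function on a non-empty, open, convex, symmetric set $\D\subseteq\X$. Let $c>f(0)$ and suppose that $\{x\in\D\colon f(x)\leq c\}$ is bounded and closed in $\X$. Then the Minkowski functional of this set is a norm, which is LFC if $f$ is LFC and $C^\infty$-smooth if $f$ is $C^\infty$-smooth.
\end{lemma}

\section{Proof of the main theorem}\label{Sec: main}
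In this section we prove the approximation statement in Theorem \ref{Th A}, which also gives the equivalence of \eqref{A: LFC}, \eqref{A: poly}, and \eqref{A: smooth}. We first describe the plan.

As in the separable case, we wish to cover $\A$ by compact sets, replace each of them by a finite net, and push the nets slightly outwards. Uncountably many nets must be pushed by the same amount, so their $w^*$-cluster points are pushed too, and this destroys local finiteness. To compensate, we perturb the norm to
\[
b(x)=\max_{\mu\in\B^*}\big(\langle\mu,x\rangle-H(\mu)\big),
\]
where $H$ is a small convex function which drops by a definite amount at those cluster points. The perturbation could create new maximisers outside $\A$. This does not happen if $H$ is admissible, because a maximiser $\mu$ then attains its norm at $x-H'(\mu)$.

The function $H$ comes from Lemma \ref{Lemma: bend}, so we need a $\sigma$-sparse family of slices that covers $\A$. The obstacle is that a slice around a face contains all its subfaces, and one subface may belong to uncountably many faces. Here we use the idea of \cite{DHR}. Once the faces of lower dimension have been bent, the parts of the next faces that remain flat are separated from each other. Step \ref{Step: locate} shows that a face can be located from any of these remaining points. Step \ref{Step: slices} turns this into a compatible choice of slices, and Step \ref{Step: induction} performs the induction on the dimension. The two norms are built in Steps \ref{Step: polyhedral} and \ref{Step: smooth}.

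\begin{proof}[Proof of the approximation statement in Theorem \ref{Th A}]
Let $\n$ be an LFC norm on $\X$. All the notation of Section \ref{Sec: prelim} refers to this norm.

\begin{step}\label{Step: locate} Locating the points of norm attainment.
\end{step}

We need a continuity property of the map $\mu\mapsto F_\mu$.

\begin{claim}\label{Claim: maximising}
Let $\mu\in\A$ and let $(x_n)\subseteq\B_\X$ satisfy $\langle\mu,x_n\rangle\to1$. Then
\[
\dist\big(\conv\{x_n\}_{n\in\N},F_\mu\big)=0.
\]
\end{claim}
\begin{proof}[Proof of Claim \ref{Claim: maximising}]\renewcommand\qedsymbol{$\square$}
Otherwise there is $w\in\X^*$ with $\inf_n\langle w,x_n\rangle>\sup_{F_\mu}w$. This inequality survives small perturbations of $w$. By the Bishop--Phelps theorem we may therefore assume that $w$ attains its supremum over the bounded closed convex set $F_\mu$, say at $x_0$.

Take a regular ball $U=B(x_0,3t)$ with $0<t<1$. Let $G\coloneqq G_U+\R w$ and let $Q\colon\X\to\X/G_\perp$ be the quotient map. Both $\mu$ and $w$ belong to $G$. The points $z_n\coloneqq x_0+t(x_n-x_0)$ lie in $\B_\X$ and satisfy $\|z_n-x_0\|\leq2t$. After passing to a subsequence, $(Qz_n)$ converges to a point within distance $2t$ of $Qx_0$. This limit equals $Qz$ for some $z\in U$.

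Choose $h_n\to0$ with $Q(z+h_n)=Qz_n$. For large $n$ we have $z+h_n\in U$, so $\|z+h_n\|=\|z_n\|\leq1$. Hence $\|z\|\leq1$. Also $\langle\mu,z\rangle=\lim\langle\mu,z_n\rangle=1$, so $z\in F_\mu$. However, $\langle w,z\rangle=\lim\langle w,z_n\rangle>\langle w,x_0\rangle$, contrary to the choice of $x_0$.
\end{proof}

The next argument follows the pattern of the selection theorems of Jayne--Rogers and Srivatsa, \cite{JR, S}.

\begin{claim}\label{Claim: locate}
There are a $\sigma$-sparse family $(O_i)_{i\in I}$ of open subsets of $\B^*$ and regular balls $(U_i)_{i\in I}$ such that, for every $\mu\in\A$, there is $i\in I$ with $\mu\in O_i$ and $U_i\cap F_\mu\neq\emptyset$.
\end{claim}
\begin{proof}[Proof of Claim \ref{Claim: locate}]\renewcommand\qedsymbol{$\square$}
By Stone's theorem, the metric space $\B^*$ has a base $\V=\bigcup_n\V_n$ of non-empty open sets in which each $\V_n$ is a discrete family. Pick $\mu_V\in V$ for each $V\in\V$. For $y\in\B_\X$, rational $r>0$, and $V\in\V$, choose a point
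\[
z(y,r,V)\in\B_\X\cap B(y,r)
\]
at which $\mu_V$ is within $\diam V$ of its supremum over $\B_\X\cap B(y,r)$.

For a non-empty finite set $\sigma\subseteq\V$, let $O_\sigma\coloneqq\bigcap_{V\in\sigma}V$. Let $Y_\sigma$ be the smallest subset of $\B_\X$ that contains $0$ and is closed under rational convex combinations and under the maps $z(\cdot,r,V)$, for rational $r>0$ and $V\in\sigma$. Each $Y_\sigma$ is countable. Let $I$ be the set of pairs $i=(\sigma,U)$, where $U$ is a regular ball with centre in $Y_\sigma$ and rational radius, and put $O_i\coloneqq O_\sigma$, $U_i\coloneqq U$.

Every point has a neighbourhood that meets at most $2^n$ of the sets $O_\sigma$ with $\sigma\subseteq\V_1\cup\dots\cup\V_n$. Since each $\sigma$ occurs in at most countably many pairs, $(O_i)_{i\in I}$ is $\sigma$-sparse.

Now let $\mu\in\A$ and let $Y$ be the directed union of the sets $Y_\sigma$ with $\mu\in O_\sigma$. Suppose that $y\in Y$ and $\dist(y,F_\mu)<r$, with $r$ rational. Take $V_n\in\V$ with $\mu\in V_n$ and $\diam V_n\to0$. The points $x_n\coloneqq z(y,r,V_n)$ belong to $Y$. As $B(y,r)$ meets $F_\mu$, they satisfy $\langle\mu,x_n\rangle\geq1-3\diam V_n$. By Claim \ref{Claim: maximising}, some rational convex combination $y'\in Y$ of them satisfies
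\[
\dist(y',F_\mu)<r/2,\qquad\|y'-y\|<r.
\]
Starting from $y=0$, $r=2$ and iterating, we obtain a Cauchy sequence in $Y$ whose limit $x$ belongs to $F_\mu$. Since $x$ is the centre of a regular ball and $x\in\overline Y$, it also lies in a regular ball $U$ with centre in $Y$ and rational radius. If $\mu\in O_\sigma$ and $Y_\sigma$ contains this centre, then $i=(\sigma,U)$ is as required.
\end{proof}

\begin{step}\label{Step: slices} Compatibility and the choice of the slices.
\end{step}

Write $G_i\coloneqq G_{U_i}$. We call a non-empty finite set $\tau\subseteq I$ \emph{linked} if $O_i\cap G_j\neq\emptyset$ for all $i,j\in\tau$, and we put $W_\tau\coloneqq\bigcup_{i\in\tau}O_i$. These open sets take over the role of the tubular neighbourhoods in \cite{DHR}.

\begin{fact}[Compatibility]\label{Fact: compatibility}
The family $(W_\tau)$, indexed by all linked sets $\tau$, is $\sigma$-sparse.
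\end{fact}
\begin{proof}[Proof of Fact \ref{Fact: compatibility}]\renewcommand\qedsymbol{$\square$}
Write $I$ as an increasing union of sets $I_n$ such that $(O_i)_{i\in I_n}$ is sparse. It is enough to consider the linked subsets of a fixed $I_n$. For $j\in I_n$, the compact set $G_j\cap\B^*$ meets $O_i$ for only finitely many $i\in I_n$. So $j$ belongs to only finitely many linked subsets of $I_n$.

Consequently, in the graph that joins two linked subsets of $I_n$ when they intersect, every vertex has finite degree and every component is countable. We can thus divide these subsets into countably many classes, each consisting of pairwise disjoint sets. Within one class every $i\in I_n$ is used at most once, so the corresponding sets $W_\tau$ form a sparse family.
\end{proof}

\begin{claim}\label{Claim: slices}
Let $q$ be admissible and let $\M\subseteq\A$. Assume that
\begin{equation}\label{eq: dagger}\tag{$\dagger$}
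\text{if $\mu\in\M$, $\nu\in D_\mu$, and $q$ is affine on $[\mu,\nu]$, then $D_\nu=D_\mu$.}
\end{equation}
Then there are $w^*$-affine functions $(a_\gamma)_{\gamma\in\Gamma}$ and regular balls $(U_\gamma)_{\gamma\in\Gamma}$ such that:
\begin{enumerate}
\item the slices $\{a_\gamma>q\}$, $\gamma\in\Gamma$, form a $\sigma$-sparse family,
\item every $\mu\in\M$ belongs to $\{a_\gamma>q\}\cap J(U_\gamma)$ for some $\gamma\in\Gamma$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim \ref{Claim: slices}]\renewcommand\qedsymbol{$\square$}
Fix $\mu\in\M$, take $x_\mu$ from Fact \ref{Fact: faces}, and define the $w^*$-affine function
\[
\ell_\mu(\nu)\coloneqq q(\mu)+\langle\nu-\mu,q'(\mu)+x_\mu\rangle.
\]
By \eqref{eq: tangent},
\begin{equation}\label{eq: expose}
q(\nu)-\ell_\mu(\nu)\geq1-\langle\nu,x_\mu\rangle\geq0\qquad(\nu\in\B^*).
\end{equation}
Hence $K_\mu\coloneqq\{q=\ell_\mu\}$ is a compact convex subset of $D_\mu$ that contains $\mu$, and $q$ is affine on it. By \eqref{eq: dagger}, $D_\nu=D_\mu$ for all $\nu\in K_\mu$.

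Given $\nu\in K_\mu$, Claim \ref{Claim: locate} provides $i\in I$ with $\nu\in O_i$ and a point $x\in U_i\cap F_\nu$. For this $i$,
\[
K_\mu\subseteq D_\mu=D_\nu\subseteq J(x)\subseteq J(U_i)\subseteq G_i.
\]
By compactness, there is a finite set $\tau(\mu)\subseteq I$ such that $K_\mu\subseteq W_{\tau(\mu)}$ and
\begin{equation}\label{eq: linked}
K_\mu\cap O_i\neq\emptyset,\qquad K_\mu\subseteq J(U_i)\subseteq G_i\qquad\text{for all }i\in\tau(\mu).
\end{equation}
In particular, $\tau(\mu)$ is linked.

Next, there is $\delta_\mu>0$ such that
\[
S_\mu\coloneqq\{\ell_\mu+\delta_\mu>q\}\subseteq W_{\tau(\mu)}.
\]
If not, there are $\nu_n\notin W_{\tau(\mu)}$ with $(q-\ell_\mu)(\nu_n)\to0$. By \eqref{eq: expose} and Fact \ref{Fact: shrink}, a subsequence converges in norm. Its limit lies in $K_\mu$ and outside the open set $W_{\tau(\mu)}$, which is impossible.

Finally, let $\tau$ be linked and fix $i(\tau)\in\tau$. By \eqref{eq: linked}, the set $\M_\tau\coloneqq\{\mu\in\M\colon\tau(\mu)=\tau\}$ is contained in $J(U_{i(\tau)})\subseteq G_{i(\tau)}$, so it is separable. It is therefore covered by the open sets $S_\mu$ with $\mu$ in some countable set $\Gamma_\tau\subseteq\M_\tau$. Let $\Gamma\coloneqq\bigcup_\tau\Gamma_\tau$ and, for $\mu\in\Gamma_\tau$, put $a_\mu\coloneqq\ell_\mu+\delta_\mu$ and $U_\mu\coloneqq U_{i(\tau)}$. The second assertion of the claim holds by construction. The first follows from Fact \ref{Fact: compatibility}, as each $W_\tau$ has been replaced by countably many of its subsets.
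\end{proof}

\begin{step}\label{Step: induction} Induction on the dimension of the faces.
\end{step}

Let us say that $q$ is \emph{bent at $\mu$} if there is no $\nu\in\B^*\setminus\{\mu\}$ such that $q$ is affine on $[\mu,\nu]$.

\begin{claim}\label{Claim: bent}
There is an admissible function that is bent at every point of $\A$.
\end{claim}
\begin{proof}[Proof of Claim \ref{Claim: bent}]\renewcommand\qedsymbol{$\square$}
For a regular ball $U$, choose a dense sequence $(y_m)$ in the unit ball of $\X_U$ and put $s_U\coloneqq\sum_{m\geq1}2^{-m}\langle\cdot,y_m\rangle^2$. This function is admissible and $0\leq s_U\leq1$. By Fact \ref{Fact: regular}\eqref{reg: sep}, it is strictly convex on every non-degenerate segment of $\B^*$ with an endpoint in $J(U)$.

We construct admissible functions $q_d$, $d\geq0$, such that $q_d$ is bent at every $\mu\in\A$ with $\dim D_\mu<d$. We start with $q_0\coloneqq0$. Given $q_d$, let $\M\coloneqq\{\mu\in\A\colon\dim D_\mu=d\}$. If $\mu\in\M$, $\nu\in D_\mu$, and $D_\nu\neq D_\mu$, then $\dim D_\nu<d$ by Fact \ref{Fact: faces}, so $q_d$ is bent at $\nu$. Thus $q_d$ and $\M$ satisfy \eqref{eq: dagger}. Take $a_\gamma$ and $U_\gamma$ from Claim \ref{Claim: slices} and set
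\[
a_{\gamma,k}\coloneqq a_\gamma+\frac{s_{U_\gamma}-1}{k}\qquad(\gamma\in\Gamma,\ k\in\N).
\]
These functions are admissible. Since $a_{\gamma,k}\leq a_\gamma$, the sets $\{a_{\gamma,k}>q_d\}$ form a $\sigma$-sparse family. Split $\Gamma\times\N$ into sets $\Lambda_n$, $n\in\N$, to each of which Lemma \ref{Lemma: bend} applies, and define
\[
q_{d+1}\coloneqq q_d+\sum_{n\in\N}\lambda_nT_{\Lambda_n}q_d,
\]
with $\lambda_n>0$ so small that the sum is admissible.

The function $q_{d+1}$ is bent wherever $q_d$ is. If $\mu\in\M$, there are $\gamma$ and $k$ with $\mu\in J(U_\gamma)$ and $a_{\gamma,k}(\mu)>q_d(\mu)$. For the index $n$ with $(\gamma,k)\in\Lambda_n$, Lemma \ref{Lemma: bend}\eqref{bend: strict} shows that $T_{\Lambda_n}q_d$ is bent at $\mu$. Hence so is $q_{d+1}$, and the induction is complete.

Every $D_\mu$ is finite-dimensional. So a sum of the functions $q_d$ with sufficiently small positive coefficients proves the claim.
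\end{proof}

\begin{step}\label{Step: polyhedral} The polyhedral norm.
\end{step}

Let $q$ be as in Claim \ref{Claim: bent}. Then \eqref{eq: dagger} holds trivially for $\M=\A$, and Claim \ref{Claim: slices} gives functions $a_\gamma$ and balls $U_\gamma$, $\gamma\in\Gamma$. Split $\Gamma$ into disjoint sets $\Gamma_n$, $n\in\N$, such that Lemma \ref{Lemma: bend} applies to $\Gamma_n$ with a constant $N_n$. For $\gamma\in\Gamma_n$ consider the compact set
\[
C_\gamma\coloneqq\{\nu\in\B^*\cap G_{U_\gamma}\colon a_\gamma(\nu)-q(\nu)\geq1/N_n\}.
\]
The assumptions of Lemma \ref{Lemma: bend} persist when $N$ increases. So we may replace each $\Gamma_n$ by countably many disjoint copies, one for every constant $N\geq N_n$, and re-index. After doing so,
\begin{equation}\label{eq: cover}
\A\subseteq\bigcup_{\gamma\in\Gamma}C_\gamma.
\end{equation}

Fix $\e\in(0,1/4)$. Choose $0<\lambda_n\leq2^{-n}\e$ with $\sum_n\lambda_n[T_{\Gamma_n}q]\leq\e$ and define
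\[
H\coloneqq\sum_{n\in\N}\lambda_nT_{\Gamma_n}q,\qquad b(x)\coloneqq\max_{\mu\in\B^*}\big(\langle\mu,x\rangle-H(\mu)\big),\qquad\beta_n\coloneqq\frac{\lambda_n\,\varrho(1/N_n)}{3(N_n+1)}.
\]
The function $H$ is admissible and $[H]\leq\e$. The maximum exists because $H$ is $w^*$-lower semi-continuous. We have $\big|b(x)-\|x\|\big|\leq\e$ and $0<\beta_n\leq2^{-n}\e$.

For $\gamma\in\Gamma_n$, choose a finite $\beta_n/4$-net $\Theta_\gamma\subseteq C_\gamma$ of $C_\gamma$. Let $\Omega$ be the set of pairs $\alpha=(\gamma,\nu)$ with $\gamma\in\Gamma$ and $\nu\in\Theta_\gamma$. For such a pair, with $\gamma\in\Gamma_n$, put
\[
\beta_\alpha\coloneqq\beta_n,\qquad g_\alpha(x)\coloneqq\langle\nu,x\rangle-H(\nu)+\beta_\alpha.
\]

\begin{claim}\label{Claim: finite}
Let $x\in\X$.
\begin{enumerate}
\item\label{fin: above} If $\e<\|x\|\leq2$, then $g_\alpha(x)>b(x)$ for some $\alpha\in\Omega$.
\item\label{fin: few} For every $\eta>0$, only finitely many $\alpha\in\Omega$ satisfy $g_\alpha(x)+\beta_\alpha>b(x)+\eta$.
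\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim \ref{Claim: finite}]\renewcommand\qedsymbol{$\square$}
\eqref{fin: above} Let $\mu$ attain the maximum that defines $b(x)$. Differentiating along the segments that start at $\mu$ gives
\[
\langle\nu-\mu,x-H'(\mu)\rangle\leq0\qquad(\nu\in\B^*).
\]
The vector $x-H'(\mu)$ belongs to $\X$ and is non-zero, as $\|H'(\mu)\|\leq\e$. Therefore $\mu\in J(x-H'(\mu))\subseteq\A$. By \eqref{eq: cover}, $\mu\in C_\gamma$ for some $n$ and $\gamma\in\Gamma_n$. Take $\nu\in\Theta_\gamma$ with $\|\nu-\mu\|\leq\beta_n/4$. The function $\langle\cdot,x\rangle-H$ is $3$-Lipschitz, so
\[
g_{(\gamma,\nu)}(x)\geq b(x)-\tfrac34\beta_n+\beta_n>b(x).
\]

\eqref{fin: few} Since $g_\alpha\leq b+\beta_\alpha$, each such $\alpha$ satisfies $2\beta_\alpha>\eta$. This leaves finitely many values of $n$. If the assertion fails, there are therefore an index $n$, distinct $\gamma_j\in\Gamma_n$, and points $\nu_j\in C_{\gamma_j}$ $(j\in\N)$ with
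\[
\langle\nu_j,x\rangle-H(\nu_j)>b(x)-2\beta_n.
\]
Let $w\in\B^*$ be a $w^*$-cluster point of $(\nu_j)$. The set $E\coloneqq\{\gamma\in\Gamma_n\colon a_\gamma(w)>q(w)\}$ is finite. In the definition of $H$, replace $T_{\Gamma_n}q$ by $T_Eq$, keeping the constant $N_n$. By Lemma \ref{Lemma: bend}\eqref{bend: adm}, the resulting function
\[
\widetilde H=H-\frac{\lambda_n}{N_n+1}\sum_{\gamma\in\Gamma_n\setminus E}\varrho(a_\gamma-q)
\]
is admissible, hence $w^*$-lower semi-continuous. By the choice of $E$, $\widetilde H(w)=H(w)$. For all but finitely many $j$ we have $\gamma_j\notin E$, and then $\widetilde H(\nu_j)\leq H(\nu_j)-3\beta_n$. So these $\nu_j$ lie in the $w^*$-closed set
\[
\big\{\nu\in\B^*\colon\langle\nu,x\rangle-\widetilde H(\nu)\geq b(x)+\beta_n\big\}.
\]
This set must then contain $w$. Thus $\langle w,x\rangle-H(w)\geq b(x)+\beta_n$, which contradicts the definition of $b(x)$.
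\end{proof}

For $\alpha=(\gamma,\nu)$, let $c_\alpha\coloneqq1+H(\nu)-\beta_\alpha\in[1-2\e,1+\e]$ and $\psi_\alpha\coloneqq\nu/c_\alpha$. Then
\begin{equation}\label{eq: g and psi}
g_\alpha(x)-1=c_\alpha\big(\langle\psi_\alpha,x\rangle-1\big).
\end{equation}
We define
\[
p(x)\coloneqq\sup_{\alpha\in\Omega}|\langle\psi_\alpha,x\rangle|.
\]
If $\|x\|=1+\e$, then $b(x)\geq1$, and Claim \ref{Claim: finite}\eqref{fin: above} and \eqref{eq: g and psi} give $p(x)>1$. Together with $\|\psi_\alpha\|\leq(1-2\e)^{-1}$, this shows that $p$ is a norm and
\begin{equation}\label{eq: p approximates}
(1+\e)^{-1}\n\leq p\leq(1-2\e)^{-1}\n.
\end{equation}

Let $p(x)\leq1$. Then $\|x\|\leq2$ and $g_\alpha(\pm x)\leq1$ for every $\alpha$. We claim that $b(\pm x)<1$. If $\|x\|>\e$, this follows from Claim \ref{Claim: finite}\eqref{fin: above}; otherwise $b(\pm x)\leq2\e$. Choose $\eta>0$ with $b(\pm x)\leq1-3\eta$. By Claim \ref{Claim: finite}\eqref{fin: few}, we have $g_\alpha(\pm x)-1\leq-\beta_\alpha-2\eta$ for all but finitely many $\alpha$. Using \eqref{eq: g and psi} and $c_\alpha\leq2$, we conclude that
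\begin{equation}\label{eq: margin}
|\langle\psi_\alpha,x\rangle|\leq1-\frac{\beta_\alpha}2-\eta\qquad\text{for all but finitely many }\alpha\in\Omega.
\end{equation}
In particular, the set $\Psi\coloneqq\{\pm\psi_\alpha\}_{\alpha\in\Omega}$ witnesses property $(*)$ for $p$. So $p$ is polyhedral and LFC. By \eqref{eq: p approximates}, such norms approximate $\n$.

\begin{step}\label{Step: smooth} The smooth norm.
\end{step}

The term $\beta_\alpha/2$ in \eqref{eq: margin} leaves room for the usual smoothing, as in \cite{BF, DHR, H}. For each $\alpha$, take an even, convex, $C^\infty$-smooth function $\chi_\alpha\colon\R\to[0,\infty)$ with $\chi_\alpha(1)=1$ and $\chi_\alpha(t)=0$ for $|t|\leq1-\beta_\alpha/2$. Define
\[
\Phi(x)\coloneqq\sum_{\alpha\in\Omega}\chi_\alpha\big(\langle\psi_\alpha,x\rangle\big)\in[0,\infty].
\]
This function is even, convex, and lower semi-continuous, and
\begin{equation}\label{eq: Phi}
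\{p\leq1-\e\}\subseteq\{\Phi=0\}\subseteq\{\Phi<1\}\subseteq\{p\leq1\}.
\end{equation}

Let $p(x)\leq1$ and take $\eta$ as in \eqref{eq: margin}. Since $\|\psi_\alpha\|\leq2$, all but finitely many summands of $\Phi$ vanish identically on $B(x,\eta/2)$. Hence $\D\coloneqq\{\Phi<1\}$ is open, and $\Phi$ is $C^\infty$-smooth and LFC on $\D$. The set $\{\Phi\leq1/2\}$ is bounded and closed. By Lemma \ref{Lemma: implicit}, its Minkowski functional is a $C^\infty$-smooth LFC norm. By \eqref{eq: Phi} this norm lies between $p$ and $(1-\e)^{-1}p$. In view of \eqref{eq: p approximates}, the proof is complete.
\end{proof}

\section{Locally finite tilings}\label{Sec: tilings}
Here a \emph{convex body} is a closed convex set with non-empty interior. A \emph{tiling} of $\X$ is a cover by convex bodies with pairwise disjoint interiors. The two implications that remain to be proved are standard (compare \cite{F three}). We include them to make clear that they do not use separability.

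\begin{proof}[End of the proof of Theorem \ref{Th A}]
\eqref{A: poly}$\Rightarrow$\eqref{A: tiling}. Let $\Psi$ witness property $(*)$ for a norm $p$. Consider the ball $\{p\leq1\}$ and the sets
\[
\{x\in\X\colon p(x)\leq\langle\psi,x\rangle,\ n\leq\langle\psi,x\rangle\leq n+1\}\qquad(\psi\in\Psi,\ n\geq1).
\]
They are closed, bounded, and convex, and by $(*)$ they form a locally finite cover of $\X$. The intersection of any two of them lies in a hyperplane, so their interiors are disjoint. The union of those with empty interior is nowhere dense, by local finiteness. The union of the others is thus dense and closed, so they form the desired tiling.

\eqref{A: tiling}$\Rightarrow$\eqref{A: LFC}. We may assume that $0$ is an interior point of a tile $P_0$, with Minkowski functional $m$. For every other tile $P$, the separation theorem gives $\psi_P\in\X^*$ with $\psi_P\leq1$ on $P_0$ and $\psi_P\geq1$ on $P$. In particular $\psi_P\leq m$. By local finiteness, each boundary point $y$ of $P_0$ belongs to some tile $P\neq P_0$, and then $\langle\psi_P,y\rangle=1=m(y)$. Given $x\neq0$, some neighbourhood of $x/m(x)$ meets only finitely many tiles. Near $x$, the function $m$ is therefore the maximum of finitely many of the functionals $\psi_P$. Hence $x\mapsto\max\{m(x),m(-x)\}$ is an LFC norm.
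\end{proof}

\section{Polyhedral spaces with strong M-bases}\label{Sec: M-bases}
A biorthogonal system $\{e_\gamma;\varphi_\gamma\}_{\gamma\in\Gamma}$ in $\X$ is a \emph{strong M-basis} if every $x\in\X$ belongs to
\[
\Z_x\coloneqq\overline{\spn}\{e_\gamma\colon\langle\varphi_\gamma,x\rangle\neq0\}.
\]
We normalise it so that $\|\varphi_\gamma\|=1$. Then $(\langle\varphi_\gamma,x\rangle)_{\gamma\in\Gamma}\in c_0(\Gamma)$ for every $x$. We shall use the following part of Fonf's structure theorem.

\begin{theorem}[Fonf, \cite{F poly, F boundary}]\label{Th: Fonf}
Let $\Z$ be a polyhedral Banach space and $x\in\uS_\Z$. Then there is $f\in\uS_{\Z^*}$ such that $\langle f,x\rangle=1$ and $\B_\Z\cap\{f=1\}$ has non-empty interior relative to the hyperplane $\{f=1\}$.
\end{theorem}

The proof of Theorem \ref{Th B} has the same shape as Step \ref{Step: polyhedral}. The difference is that the local finiteness now comes from the large coordinates of $x$, as in Troyanski's renorming technique \cite{T}.

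\begin{proof}[Proof of Theorem \ref{Th B}]
Let $\n$ be polyhedral. By Theorem \ref{Th A}, it suffices to approximate $\n$ by LFC norms. For every non-empty finite set $A\subseteq\Gamma$, enumerate as $(y_{A,j})_{j\in\N}$ the non-zero rational combinations of $\{e_\gamma\}_{\gamma\in A}$. Choose $f_{A,j}\in\B^*$ with $\langle f_{A,j},y_{A,j}\rangle=\|y_{A,j}\|$. We first observe that, for every $x\neq0$,
\begin{equation}\label{eq: support}
\langle f_{A,j},x\rangle=\|x\|\quad\text{for some $j$ and some }A\subseteq\{\gamma\colon\langle\varphi_\gamma,x\rangle\neq0\}.
\end{equation}
Indeed, let $f$ be given by Theorem \ref{Th: Fonf} for $\Z_x$ and $x/\|x\|$. The norm coincides with $f$ on a non-empty open subset of $\Z_x$, and this subset contains a vector $y_{A,j}$ with $A$ as in \eqref{eq: support}. The only functional in $\B_{\Z_x^*}$ that norms this vector is $f$, so $f_{A,j}|_{\Z_x}=f$. The same vector is listed for every finite set containing $A$. So $A$ may be enlarged, at the cost of changing $j$, and we can take $A=\{\gamma\colon|\langle\varphi_\gamma,x\rangle|>\delta\}$ for some rational $\delta\in(0,1)$.

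Enumerate as $(k_n,j_n,\delta_n)_{n\in\N}$ the triples consisting of two positive integers and a rational number in $(0,1)$. For finite $A\subseteq\Gamma$ put
\[
u_{n,A}(x)\coloneqq\sum_{\gamma\in A}\big(|\langle\varphi_\gamma,x\rangle|-\delta_n\big),\qquad v_n\coloneqq\sup_{|A|\leq k_n}u_{n,A},
\]
where the empty set is allowed. Each $v_n$ is even, convex, and $k_n$-Lipschitz, and $0\leq v_n\leq k_n\n$. It is also LFC on $\X$: on $B(x,\delta_n/2)$, the supremum can be restricted to the subsets of the finite set $\{\gamma\colon|\langle\varphi_\gamma,x\rangle|>\delta_n/2\}$.

Fix $\e\in(0,1/4)$ and choose $\lambda_n>0$ such that
\[
\sum_{n\in\N}\lambda_nk_n\leq\e,\qquad\sum_{m>n}\lambda_mk_m\leq\frac{\lambda_n\delta_n}8\quad(n\in\N).
\]
For $n\in\N$ and $|A|=k_n$ define
\[
g_{n,A}\coloneqq|f_{A,j_n}|+\sum_{m<n}\lambda_mv_m+\lambda_n\Big(u_{n,A}+\frac{\delta_n}2\Big).
\]
These functions are even, convex, LFC, and $2$-Lipschitz. Let $g$ be their supremum. We compare them with $b\coloneqq\n+\sum_n\lambda_nv_n$.

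First, $g_{n,A}\leq b+\lambda_n$. Moreover, if $|\langle\varphi_\gamma,x\rangle|\leq\delta_n/2$ for some $\gamma\in A$, then
\[
u_{n,A}(x)+\delta_n/2\leq u_{n,A\setminus\{\gamma\}}(x)\leq v_n(x),
\]
and so $g_{n,A}(x)\leq b(x)$. Hence, for each $x$ and $\eta>0$, only finitely many pairs $(n,A)$ satisfy $g_{n,A}(x)>b(x)+\eta$.

Secondly, let $0<\|x\|\leq2$. Take $j$, $\delta$, and $A=\{\gamma\colon|\langle\varphi_\gamma,x\rangle|>\delta\}$ as in the first paragraph, and $n$ with $(k_n,j_n,\delta_n)=(|A|,j,\delta)$. Then $u_{n,A}(x)=v_n(x)$, and therefore
\[
g_{n,A}(x)-b(x)=\frac{\lambda_n\delta_n}2-\sum_{m>n}\lambda_mv_m(x)\geq\frac{\lambda_n\delta_n}4>0.
\]

These two observations and the common Lipschitz bound show that, near each $x$ with $0<\|x\|\leq2$, $g$ is the maximum of finitely many of the functions $g_{n,A}$. They also give
\[
\|x\|\leq g(x)\leq(1+\e)\|x\|+\e\qquad(\|x\|\leq2).
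\]
Thus $\max\{g,1/2\}$ is constant near $0$ and LFC on $\D\coloneqq B(0,2)$. Its sublevel set at height $1$ is closed and lies between $\frac{1-\e}{1+\e}\B_\X$ and $\B_\X$. By Lemma \ref{Lemma: implicit}, the Minkowski functional of this set is an LFC norm, and such norms approximate $\n$.
\end{proof}

\end{document}
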